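\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Mx}{\mathcal M}

\title[Global gauges by a single projection]{Global gauges and global extensions by a single projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of M. Petrache and T. Rivi\`ere that every $W^{1,2}$ connection on an $SU(2)$-bundle over a closed $4$-manifold has a global gauge whose $L^{4,\infty}$-norm is controlled by the Yang-Mills energy. The gauge is obtained by normalizing a generic linear combination of sections of the associated quaternionic line bundle, and the control is polynomial. The same projection argument extends maps in $W^{1,n}(\Sp^n,\Sp^n)$ to maps in $W^{1,(n+1,\infty)}(B^{n+1},\Sp^n)$ with a linear estimate, for all $n\geq2$.
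\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent
Many problems with a nonlinear constraint can be treated by first solving a linear problem and then projecting back onto the constraint from a generic center. The method comes from the deformation theorem of H. Federer and W. Fleming \cite{FF}, and was brought to Sobolev maps by R. Hardt, D. Kinderlehrer and F. Lin \cite{HKL,HL}. Its usual form breaks down exactly at the exponent needed in $4$-dimensional gauge theory. We show that a Lorentz space version survives at this exponent, and that it leads directly to controlled global gauges.

\subsection{Local and global controlled gauges}
K. Uhlenbeck \cite{Uhl} proved that a connection on $B^4$ whose curvature $F$ is small in $L^2$ can be written as $d+A$ with $\|A\|_{W^{1,2}}\leq C\|F\|_{L^2}$. On a closed $4$-manifold, a nonzero second Chern number forces every global gauge to be singular. The model singularity $|A|\sim|x|^{-1}$ is not in $L^4$, but it is in the weak space $L^{4,\infty}$. Here, on a measure space $(X,\mu)$,
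\[
\|f\|_{L^{p,\infty}}^p:=\sup_{\lambda>0}\lambda^p\mu\{|f|>\lambda\},
\]
and $W^{1,(p,\infty)}$ denotes the corresponding Sobolev space.

M. Petrache and T. Rivi\`ere \cite[Theorem A]{PR} proved that there is always a global gauge with $\|A\|_{L^{4,\infty}}\leq f(\|F\|_{L^2})$, for some function $f$ depending on the manifold. Our purpose is to give a simpler proof of their theorem. It comes with an explicit $f$.

\begin{theoremA}
Let $M$ be a closed Riemannian $4$-manifold and let $\nabla$ be a $W^{1,2}$ connection, with curvature $F$, on an $SU(2)$-bundle $P\to M$. Then $P$ has a global, possibly singular, section of class $W^{1,(4,\infty)}$ in which $\nabla=d+A$ and
\[
\|A\|_{L^{4,\infty}(M)}\leq C\left(1+\int_M|F|^2\right)^2.
\]
The constant $C$ depends only on the Riemannian manifold $M$.
\end{theoremA}

Closed manifolds are also the setting of \cite[Section 5]{PR}; see Remark \ref{rmk:closed} on this hypothesis. As in \cite{PR}, the gauge is not required to be Coulomb. Y. Wang \cite{Wang} constructed global Coulomb gauges through a regularity theory for minimizing frames. His estimate is in a different space and does not imply an $L^{4,\infty}$ bound.

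\subsection{Extension of sphere-valued maps}
The proof in \cite{PR} rests on a controlled extension theorem for maps $\Sp^3\to\Sp^3$, which is the second main result of that paper. We do not need it for Theorem A, but it also follows from our method, in a stronger form.

\begin{theoremB}
Let $n\geq2$. Every $\phi\in W^{1,n}(\Sp^n,\Sp^n)$ is the trace of a map $u\in W^{1,(n+1,\infty)}(B^{n+1},\Sp^n)$ with
\[
\|du\|_{L^{n+1,\infty}(B^{n+1})}\leq C_n\|d\phi\|_{L^n(\Sp^n)}.
\]
\end{theoremB}

The bounds of \cite{PR} are quadratic for $n=2$ and of order $\exp(C\|d\phi\|_{L^3}^9)$ for $n=3$. M. Petrache and J. Van Schaftingen \cite{PVS} treated all dimensions with a doubly exponential bound, which B. Bulanyi and J. Van Schaftingen \cite{BVS} lowered to an exponential one. These two works allow any compact target and data in the fractional trace space, which Theorem B does not cover.

\subsection{Strategy of the proof}
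In \cite{PR} the local gauges of Uhlenbeck are glued together by extending their $SU(2)$-valued transition functions. Concentration of energy is handled by two inductions on the energy, one for the extension theorem and one for the gluing.

We use instead that a gauge is a unit section of a quaternionic line bundle $V$, and we impose the unit length only at the end. There are three steps.
\begin{enumerate}
\item Cover $M$ by at most $C(1+\int|F|^2)$ balls of small energy, and take Uhlenbeck's gauge on each one.
\item Extend each of these gauges to a global section $\psi_i$ of $V$, which may vanish outside its ball. This is a linear problem and needs no smallness.
\item Normalize $\sum_i\psi_ia_i$, for generic constant quaternions $a_i$.
\end{enumerate}
The balls are treated independently, so their relative sizes and positions play no role. No induction, triangulation or choice of good slices is needed.

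\subsection{Ingredients and their origin}
The last step uses Proposition \ref{prop:proj}. In dimension $4$ it says that a generic projection sends gradients in the Lorentz space $L^{4,q}$, $q<4$, to gradients in $L^{4,\infty}$. This small gain over $L^4$ costs nothing, since $W^{1,2}\subset L^{4,2}$. The idea of choosing the center by means of a maximal function in the target is taken from the ``interior estimate'' lemma of \cite[Section 4]{PR}, where it is combined with an $L^\infty$ bound on the gradient. We apply it to each dyadic level of the gradient and add up the results by Kolmogorov's inequality, a classical way of summing weak type estimates (compare \cite{SW}).

The second step averages parallel transports along segments. The computation is that of the averaged Poincar\'e lemma of T. Iwaniec and A. Lutoborski \cite{IL}. Averages of radial gauges were used by T. Tao and G. Tian \cite{TT}, and parallel transport underlies the covariant trace and extension theory of J. Van Schaftingen and L. Winter \cite{VSW}. In the first step, the use of a Besicovitch cover by sets of equal mass is borrowed from G. Rozenblum's eigenvalue estimates \cite{Roz}.

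Apart from the textbook facts of Section \ref{ssec:facts} and Besicovitch's covering theorem, the only result quoted in the proof of Theorem A is Uhlenbeck's small energy theorem on a ball, which is also the starting point of \cite{PR}.

\subsection{Plan of the paper}
The projection estimate is proved in Section \ref{sec:proj}. We deduce Theorem B from it in Section \ref{sec:ext}, and Theorem A in Section \ref{sec:gauge}. These last two sections are independent.

\section{The projection trick at the critical exponent}\label{sec:proj}
\noindent
We write $B_r(x)$ for Euclidean balls and $B_r=B_r(0)$. The constants implicit in $\lesssim$ depend only on dimensions, on exponents and, where it appears, on the Riemannian manifold $M$.

\subsection{Facts about Lorentz spaces}\label{ssec:facts}
For $0<p,q<\infty$ let
\[
\|f\|_{L^{p,q}}^q:=\int_0^\infty\big(\lambda^p\mu\{|f|>\lambda\}\big)^{q/p}\,\frac{d\lambda}{\lambda}.
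\]
The maximal function of a measure $\nu$ on $\R^m$ is $\Mx\nu(a):=\sup_{r>0}r^{-m}\nu(B_r(a))$, and $\Mx f:=\Mx(|f|dx)$. We use the following standard facts; see \cite[Chapters 1 and 2]{Gra} and \cite{ON}.
\begin{itemize}
\item The space $L^{4,2}\subset L^4$ is a reflexive Banach space for an equivalent norm, and $\Mx$ is bounded on $L^{4,2}(\R^4)$.
\item Convolution with $|x|^{-3}$ is bounded from $L^2(\R^4)$ to $L^{4,2}(\R^4)$. On a ball of $\R^4$, the space $W^{1,2}$ embeds in $L^{4,2}$.
\item For finite $\nu$ we have $|\{\Mx\nu>\lambda\}|\lesssim\nu(\R^m)/\lambda$. Integration in $\lambda$ gives Kolmogorov's inequality
\begin{equation}\label{eq:kolm}
\int_{B_1}(\Mx\nu)^\theta\,da\lesssim\nu(\R^m)^\theta\qquad\text{for }0<\theta<1.
\end{equation}
\end{itemize}

\subsection{Averaging over the center}
Radial projection of a map $v$ with values in $\R^m$ from a center $a$ gives a map whose gradient is of size $|dv|/|v-a|$. The classical trick averages the $p$-th power of this quantity over $a$, and so requires $p<m$. Here is a substitute for $p=m$. We use the convention $0/0=0$.

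\begin{proposition}[critical projection]\label{prop:proj}
Let $(X,\mu)$ be a finite measure space and let $0<q<m$. For every measurable $v:X\to\R^m$ and every nonnegative $g\in L^{m,q}(X)$,
\[
\int_{B_1}\left\|\frac{g}{|v-a|}\right\|_{L^{m,\infty}(X)}^q da\leq C_{m,q}\,\|g\|_{L^{m,q}(X)}^q.
\]
\end{proposition}

\begin{proof}
For $k\in\mathbb Z$ let $X_k:=\{2^{k-1}<g\leq2^k\}$, and define a measure on $\R^m$ by
\[
\nu_k(S):=2^{km}\mu\big(X_k\cap v^{-1}(S)\big).
\]
At a point of $X_k$ where $g/|v-a|>\lambda$ we have $|v-a|<2^k/\lambda$. Hence, for all $\lambda>0$,
\[
\lambda^m\mu\left\{\frac g{|v-a|}>\lambda\right\}
\leq\sum_k\left(\frac{\lambda}{2^k}\right)^m\nu_k\big(B_{2^k/\lambda}(a)\big)
\leq\sum_k\Mx\nu_k(a).
\]
Take the supremum in $\lambda$ and raise to the power $\theta:=q/m<1$. Since $t\mapsto t^\theta$ is subadditive, \eqref{eq:kolm} gives
\[
\int_{B_1}\left\|\frac{g}{|v-a|}\right\|_{L^{m,\infty}}^q da
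\leq\sum_k\int_{B_1}(\Mx\nu_k)^\theta\,da
\lesssim\sum_k\big(2^{km}\mu(X_k)\big)^{q/m}.
\]
Up to a constant, the $k$-th term is bounded by the contribution of $\lambda\in[2^{k-2},2^{k-1}]$ to the integral defining $\|g\|_{L^{m,q}}^q$.
\end{proof}

\section{The extension theorem for $W^{1,n}$ maps $\Sp^n\to\Sp^n$}\label{sec:ext}

\begin{proof}[Proof of Theorem B]
\textbf{Step 1.} \emph{Linear extension.}
Let $v:B^{n+1}\to\R^{n+1}$ be the harmonic extension of $\phi$. For $1<p<\infty$ and $r=\frac{n+1}np$, the linear map $\phi\mapsto dv$ is bounded from $W^{1,p}(\Sp^n)\subset W^{1-1/r,r}(\Sp^n)$ to $L^r(B^{n+1})$; see \cite{Tri}. Identify $W^{1,p}(\Sp^n)$ with $L^p(\Sp^n)$ by means of $(1-\Delta)^{1/2}$. The off-diagonal Marcinkiewicz theorem \cite[Theorem 1.4.19]{Gra}, applied between exponents $1<p_0<n<p_1$, shows that this map sends $L^n=L^{n,n}$ to $L^{n+1,n}$. It vanishes on constants, so by Poincar\'e's inequality
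\[
\|dv\|_{L^{n+1,n}(B^{n+1})}\lesssim\|d\phi\|_{L^n(\Sp^n)}.
\]

\textbf{Step 2.} \emph{Projection.}
The set $\{v=a\}$ is negligible for almost every $a$. By Proposition \ref{prop:proj} with $m=n+1$, $q=n$ and $g=|dv|$, we can choose such an $a$ in $B_{1/2}$ for which $h:=|dv|/|v-a|$ satisfies
\[
\|h\|_{L^{n+1,\infty}}\lesssim\|d\phi\|_{L^n}.
\]
Let $\pi(z)$ be the point where the ray from $a$ through $z$ meets $\Sp^n$, and set $u:=\pi\circ v$. Note that $|d\pi(z)|\lesssim|z-a|^{-1}$.

Take a smooth function $\eta$ which vanishes near $0$ and equals $1$ outside $B_1$. For $0<\delta<1/2$, the map $\pi_\delta(z):=\eta((z-a)/\delta)\pi(z)$ is smooth and is the identity on $\Sp^n$. Thus $\pi_\delta\circ v$ has trace $\phi$, and $|d(\pi_\delta\circ v)|\lesssim h\in L^n$ uniformly in $\delta$. As $\delta\to0$ these maps converge to $u$ almost everywhere, hence weakly in $W^{1,n}$. Therefore $u$ has trace $\phi$ and $|du|\lesssim h$.
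\end{proof}

\section{Construction of the global gauge}\label{sec:gauge}

\subsection{Gauges as unit sections}
Identify $SU(2)$ with the unit sphere of the quaternions $\HH$, and $su(2)$ with $\operatorname{Im}\HH$. Let $V:=P\times_{SU(2)}\HH$, where $SU(2)$ acts by left multiplication. In a smooth local trivialization of $P$, the sections of $V$ are $\HH$-valued functions, and
\[
\nabla\psi=d\psi+\omega\psi,\qquad F=d\omega+\omega\wedge\omega,
\]
for an $\operatorname{Im}\HH$-valued $1$-form $\omega$ of class $W^{1,2}$. Right multiplication by a constant quaternion is well defined on $V$ and commutes with $\nabla$.

The bundle $P$ is the unit sphere bundle of $V$. A gauge is thus a section $\sigma$ of $V$ with $|\sigma|=1$ almost everywhere. Its connection form is $A=\sigma^{-1}d\sigma+\sigma^{-1}\omega\sigma$, that is, $\nabla\sigma=\sigma A$. In particular
\begin{equation}\label{eq:A}
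|A|=|\nabla\sigma|.
\end{equation}

We recall the local theorem, leaving out the Coulomb condition, which we do not use.

\begin{theorem}[small energy gauge, {\cite[Theorem 1.3]{Uhl}}]\label{thm:uhl}
There is $\epsilon_0\in(0,1)$ such that every $W^{1,2}$ connection $d+\omega$ on $B_1\subset\R^4$ with $\int_{B_1}|F|^2\leq\epsilon_0$ admits a gauge $s\in W^{2,2}(B_1,SU(2))$ with
\[
\|s^{-1}ds+s^{-1}\omega s\|_{W^{1,2}(B_1)}\lesssim\|F\|_{L^2(B_1)}.
\]
\end{theorem}

By \eqref{eq:A} and the embedding $W^{1,2}\subset L^{4,2}$, this gauge satisfies
\begin{equation}\label{eq:uhl}
\|\nabla s\|_{L^{4,2}(B_1)}\lesssim1.
\end{equation}

\subsection{Extending a section by parallel transport}
In the next lemma the curvature may be large, and the extension is allowed to vanish.

\begin{lemma}[linear extension]\label{lem:ext}
Let $\nabla=d+\omega$ be a $W^{1,2}$ connection on $B_2\subset\R^4$, and let $s\in W^{2,2}(B_1,\HH)$ with $|s|\leq1$. Then $s$ has an extension $\psi\in W^{1,4}_0(B_2,\HH)$ with $|\psi|\leq1$ and
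\begin{equation}\label{eq:ext}
\|\nabla\psi\|_{L^{4,2}(B_2)}\lesssim1+\|\nabla s\|_{L^{4,2}(B_1)}+\|F\|_{L^2(B_2)}.
\end{equation}
\end{lemma}

\begin{proof}
In the first two steps we assume that $\omega$ and $s$ are smooth up to the boundary.

\textbf{Step 1.} \emph{Transport along segments.}
Fix $y\in B_{1/2}$. For $1\leq|x|\leq2$ and $r\in[0,1]$ set
\[
t(x):=2-\frac2{|x|}\in[0,1],\qquad\gamma(x,r):=x+r\,t(x)(y-x).
\]
The segment $\gamma(x,\cdot)$ starts at $x$ and stays in $\overline{B_2}$. It ends in $\overline{B_1}$, because
\[
|\gamma(x,1)|\leq(1-t(x))|x|+\frac{t(x)}2=3-|x|-\frac1{|x|}\leq1.
\]
Moreover $|\partial_r\gamma|\leq3t(x)$ and $|\partial_j\gamma|\leq6$, where $\partial_j=\partial/\partial x_j$.

Let $D_r=\partial_r+\omega(\partial_r\gamma)$ and $D_j=\partial_j+\omega(\partial_j\gamma)$ be the covariant derivatives along $\gamma$. Define $\xi(x,r)$ and $\psi_y(x)$ by
\[
D_r\xi=0,\qquad\xi(x,1)=s(\gamma(x,1)),\qquad\psi_y(x):=\xi(x,0).
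\]
Then $|\xi|\leq1$, and $\psi_y(x)$ is smooth in $(x,y)$. On $\partial B_1$ we have $t=0$, so $\psi_y=s$ there. By the definition of curvature,
\[
D_rD_j\xi=[D_r,D_j]\xi=F(\partial_r\gamma,\partial_j\gamma)\,\xi.
\]
Since the connection is metric, it follows that
\[
|D_j\xi(x,0)|\leq|D_j\xi(x,1)|+\int_0^1|F(\partial_r\gamma,\partial_j\gamma)|\,dr.
\]
Now $D_j\xi(x,0)=\nabla_j\psi_y(x)$ and $D_j\xi(x,1)=(\nabla s)(\partial_j\gamma(x,1))$. With $\tau=rt(x)$ we obtain
\begin{equation}\label{eq:segment}
|\nabla\psi_y|(x)\lesssim|\nabla s|\big(x+t(x)(y-x)\big)+\int_0^{t(x)}|F|\big(x+\tau(y-x)\big)\,d\tau.
\end{equation}

\textbf{Step 2.} \emph{Averaging.}
Let $\tilde\psi:=s$ on $B_1$ and $\tilde\psi:=\fint_{B_{1/2}}\psi_y\,dy$ on $B_2\setminus B_1$. This function is Lipschitz, and $|\tilde\psi|\leq1$. Extend $|\nabla s|$ by zero outside $B_1$, and $|F|$ by zero outside $B_2$. For $\tau>0$, the map $y\mapsto x+\tau(y-x)$ has Jacobian $\tau^4$ and sends $B_{1/2}$ into $B_{3\tau}(x)$. Averaging \eqref{eq:segment} in $y$ therefore gives, for $1<|x|<2$,
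\begin{align*}
|\nabla\tilde\psi|(x)&\lesssim\frac1{t(x)^4}\int_{B_{3t(x)}(x)}|\nabla s|+\int_0^1\frac1{\tau^4}\left(\int_{B_{3\tau}(x)}|F|\right)d\tau\\
&\lesssim\Mx(|\nabla s|)(x)+\int_{\R^4}\frac{|F|(z)}{|x-z|^3}\,dz.
\end{align*}
By Section \ref{ssec:facts}, the $L^{4,2}$-norm of the last line is $\lesssim\|\nabla s\|_{L^{4,2}(B_1)}+\|F\|_{L^2(B_2)}$. Fix a cutoff $\chi\in C_c^\infty(B_2,[0,1])$ equal to $1$ on $B_1$. Then $\psi:=\chi\tilde\psi$ satisfies $|\nabla\psi|\leq|d\chi|+|\nabla\tilde\psi|$, and \eqref{eq:ext} follows.

\textbf{Step 3.} \emph{Nonsmooth data.}
By dilating and mollifying, choose smooth $\omega_k\to\omega$ in $W^{1,2}(B_2)$, and smooth $s_k\to s$ in $W^{2,2}(B_1)$ and almost everywhere, with $|s_k|\leq1$. The curvatures converge in $L^2$. Also $(d+\omega_k)s_k\to\nabla s$ in $L^{4,2}$, by the embedding $W^{1,2}\subset L^{4,2}$ and dominated convergence.

The extensions $\psi_k$ from Step 2 satisfy $|\psi_k|\leq1$ and \eqref{eq:ext}, so they are bounded in $W^{1,4}_0(B_2)$. A subsequence converges weakly and almost everywhere to an extension $\psi$ of $s$. Then $(d+\omega_k)\psi_k\to\nabla\psi$ as distributions, hence weakly in $L^{4,2}$, and \eqref{eq:ext} passes to the limit.
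\end{proof}

\subsection{Covering $M$ by small energy balls}
From now on $M$, $P$ and $\nabla$ are as in Theorem A, and
\[
\Lambda:=1+\int_M|F|^2.
\]

\begin{corollary}[generating sections]\label{cor:gen}
There are measurable sets $U_1,\dots,U_N$ covering $M$ and $W^{1,4}$ sections $\psi_1,\dots,\psi_N$ of $V$ over $M$ such that
\[
N\lesssim\Lambda,\qquad|\psi_i|=1\text{ a.e. on }U_i,\qquad\|\nabla\psi_i\|_{L^{4,2}(M)}\lesssim\Lambda^{1/2}.
\]
\end{corollary}

\begin{proof}
Fix, depending only on $M$, finitely many smooth embeddings $\overline{B_3}\to M$ such that the images of $B_1$ cover $M$. In each of these charts $P$ is trivial and the metric is comparable to the Euclidean one. We may thus work in one chart, with the Euclidean metric, and it is enough to cover $B_1$.

Since $\epsilon_0<1<|B_1|$, for each $x\in B_1$ there is $\rho(x)\in(0,1)$ with
\[
\int_{B_{\rho(x)}(x)}(1+|F|^2)=\epsilon_0.
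\]
By Besicovitch's theorem \cite[Theorem 2.7]{Mat}, at most countably many of the closed balls $U_i=\overline{B_{\rho(x_i)}(x_i)}$ cover $B_1$, with overlap bounded by an absolute constant. Their number $N$ satisfies
\[
N\epsilon_0=\sum_i\int_{U_i}(1+|F|^2)\lesssim\int_{B_3}(1+|F|^2)\lesssim\Lambda.
\]

In dimension $4$, dilations preserve the $L^{4,2}$-norm of $1$-forms and the $L^2$-norm of $2$-forms. So Theorem \ref{thm:uhl} gives a unit section over $U_i$ satisfying \eqref{eq:uhl}, and Lemma \ref{lem:ext} extends it to $B_{2\rho(x_i)}(x_i)\subset B_3$, with constants independent of the radius. Extending further by zero gives $\psi_i$.
\end{proof}

\subsection{End of the proof of Theorem A}

\begin{proof}
\textbf{Step 1.} \emph{Choice of a linear combination.}
Let $B_1$ now denote the unit ball of $\HH$. For $a=(a_1,\dots,a_N)\in(B_1)^N$ set
\[
\Psi_a:=\sum_{i=1}^N\psi_ia_i,\qquad g:=1+\sum_{i=1}^N|\nabla\psi_i|.
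\]
Then $|\nabla\Psi_a|\leq g$ for every $a$, and $\|g\|_{L^{4,2}(M)}\lesssim N\Lambda^{1/2}$.

Fix $i$ and fix all $a_j$ with $j\neq i$. Over $U_i$ the unit vector $\psi_i$ spans $V$ over $\HH$. We can therefore write $\sum_{j\neq i}\psi_ja_j=-\psi_iv$, where $v:U_i\to\HH$ is measurable and does not depend on $a_i$. Thus
\[
|\Psi_a|=|v-a_i|\quad\text{a.e. on }U_i.
\]
Apply Proposition \ref{prop:proj} in the variable $a_i$, with $m=4$ and $q=2$, and then average over the other variables. This gives
\[
\fint_{(B_1)^N}\left\|\frac g{|\Psi_a|}\right\|^2_{L^{4,\infty}(U_i)}da\lesssim\|g\|_{L^{4,2}(M)}^2\lesssim N^2\Lambda.
\]
Since the $U_i$ cover $M$, every function $f$ satisfies
\[
\|f\|_{L^{4,\infty}(M)}^2\leq\Big(\sum_i\|f\|_{L^{4,\infty}(U_i)}^4\Big)^{1/2}\leq\sum_i\|f\|_{L^{4,\infty}(U_i)}^2.
\]
Summing over $i$, we find $a$ for which $h:=g/|\Psi_a|$ satisfies
\begin{equation}\label{eq:h}
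\|h\|_{L^{4,\infty}(M)}^2\lesssim N^3\Lambda\lesssim\Lambda^4.
\end{equation}

\textbf{Step 2.} \emph{Normalization.}
As $g\geq1$, \eqref{eq:h} shows that $\Psi_a\neq0$ almost everywhere. Let
\[
\sigma:=\frac{\Psi_a}{|\Psi_a|},\qquad\sigma_\delta:=\frac{\Psi_a}{(|\Psi_a|^2+\delta^2)^{1/2}}\quad\text{for }\delta>0.
\]
Since $\nabla$ is metric, the chain rule gives
\[
|\nabla\sigma_\delta|\leq\frac{|\nabla\Psi_a|}{(|\Psi_a|^2+\delta^2)^{1/2}}\leq h.
\]
In a smooth local trivialization we then have $|d\sigma_\delta|\leq h+|\omega|\in L^{4,\infty}\subset L^3$. Hence $\sigma_\delta\to\sigma$ almost everywhere and weakly in $W^{1,3}$ as $\delta\to0$, and both pointwise bounds pass to the limit. So $\sigma$ is a global section of $P$ of class $W^{1,(4,\infty)}$. By \eqref{eq:A} its connection form satisfies $|A|\leq h$, and \eqref{eq:h} gives $\|A\|_{L^{4,\infty}(M)}\lesssim\Lambda^2$.
\end{proof}

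\begin{rmk}[the hypothesis on $M$]\label{rmk:closed}
Theorem A remains true for compact $M$ with boundary. A smooth connection, written in a collar in a gauge parallel along the normal lines, reflects to a Lipschitz connection of comparable energy on the double of $M$, where the theorem applies. A $W^{1,2}$ connection is a limit of smooth ones. The corresponding gauges have a subsequence converging weakly in $W^{1,3}$, and the estimate passes to the limit in the equivalent form $\int_S|A|\lesssim\Lambda^2|S|^{3/4}$ for all measurable $S\subset M$.

Compactness cannot be dropped. For a flat connection on $\Sp^1\times\R^3$ with nontrivial holonomy, every gauge satisfies $\int_{\Sp^1\times\{z\}}|A|\geq c>0$ for almost every $z$. Then $\int_{\Sp^1\times B_R}|A|$ grows at least like $R^3$, while $A\in L^{4,\infty}$ would allow only $R^{9/4}$.
\end{rmk}

\end{document}
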